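\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\varpi}
\newcommand{\lam}{\lambda}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\What}{\widehat{W}}
\newcommand{\Wtil}{\widetilde{W}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\Phat}{\widehat{P}}
\newcommand{\Shat}{\widehat{\mathfrak{S}}}
\newcommand{\Stil}{\widetilde{\mathfrak{S}}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\lt}{(\!(t)\!)}

\begin{document}

\title{Schubert classes of a loop group by right multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
This note gives short proofs of the two theorems of Magyar \cite{M} on the Pontryagin ring $H_*(\Om K)$ of a compact simple group $K$:
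\begin{enumerate}
\item[A.] An anti-dominant translation splits off from an affine Schubert class as a factor.
\item[B.] An explicit string of divided differences writes each affine Schubert class as a polynomial in Bott's generators.
\end{enumerate}
\medskip

Both follow from the fact that left and right multiplication commute. The affine flag variety $LK/T$ is the product $\Om K\times K/T$, so its ordinary homology is a free $H_*(\Om K)$-module with a basis indexed by the finite Weyl group. The push-pull operators which create Schubert classes act from the right, so they are module maps. Theorem A is an equality of two module maps, checked on the basis. Theorem B is the result of transposing the operators. We need no Bott-Samelson variety or other twisted product, no equivariant (co)homology, no localization and no nil-Hecke ring.

In \S1 we list the classical facts that we use. Theorem A is proved in \S2.2, in all types. The polynomials are constructed in all types in \S3.3, and Theorem B, which is Magyar's recipe for $\SL_n$, follows in \S3.4.

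Earlier proofs take one of two routes. Magyar proves Theorem A by constructing a twisted product of two Schubert varieties, mapping it birationally onto a third, and trivializing it topologically. Littig and Mitchell \cite[\S4]{LM} argue in the same way. For Theorem B, Magyar embeds a Bott-Samelson variety in a product of projective spaces, whose number grows with the Schubert class, and computes its equivariant class there. The second route is Peterson's \cite{P}, which identifies $H^T_*(\Om K)$ with a subalgebra of the affine nil-Hecke ring; see Lam \cite{L} and Lam and Shimozono \cite{LS}. Its K-theoretic form is developed in \cite{Ka,ISY,BIS}. On this route the last step to factorization is as short as ours, and one obtains an equivariant counterpart of our formula (7), but one must first set up equivariant Schubert classes, localization and Peterson's isomorphism. Those works prove equivariant statements which we do not consider.

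Several of our ingredients come from this literature. The action of $\Om K$ on $LK/T$ underlies Peterson's theory, and our Lemma 1 is essentially dual to the coproduct formula which Lam, Lee and Shimozono \cite{LLS} obtain by localization. The relation between the affine push-pull operator and the divided difference of the highest root appears, for classes coming from $K/T$, in Mare and Mihalcea \cite{MM}. Two devices are taken from \cite[\S3.4]{M}, which follows Bott \cite{B}: conjugating $K_{(0)}$ into $K$, and writing the negative of a coweight as the sum of its other Weyl conjugates. Our contribution is to show that linearity in ordinary homology is enough to prove both theorems.

\section{Background on loop groups and flag varieties}

All (co)homology is singular, with rational coefficients. For \S1.1 see \cite{IM}, and for \S1.2 see \cite[Ch.~8]{PS} and \cite{Ku}.

\subsection{Extended affine Weyl group}
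Let $G$ be a simple complex group of \emph{adjoint} type, with Borel subgroup $B$, maximal compact subgroup $K$ and compact torus $T=K\cap B$. We write $\g_\alpha$ for the root spaces, $\alpha_i$ for the simple roots, $\theta$ for the highest root, $r_\alpha$ for the reflections in the Weyl group $W$, and $Q^\vee\subset P^\vee$ for the coroot and coweight lattices.

Let $\tau^\lam$ be the translation by $\lam\in P^\vee$. The affine Weyl group $\What=W\ltimes Q^\vee$ is generated by the $s_i=r_{\alpha_i}$ and $s_0=\tau^{\theta^\vee}r_\theta$. The extended group is $\Wtil=W\ltimes P^\vee=\Sigma\ltimes\What$, where $\Sigma$ consists of the elements of length zero. Since $\ell(\tau^\mu)=\sum_{\alpha>0}|\langle\alpha,\mu\rangle|$, we have
\begin{equation}
\ell(w\tau^\mu w^{-1})=\ell(\tau^{w\mu})=\ell(\tau^\mu)\qquad(w\in W).
\end{equation}
Let $m^\lam$ be the shortest element of $\tau^\lam W$. If $\mu$ is anti-dominant, then $m^\mu=\tau^\mu$. For $\lam\in P^\vee$, define $\sigma_\lam\in\Sigma$ and $\widehat\lam\in Q^\vee$ by $m^\lam=\sigma_\lam m^{\widehat\lam}$.

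\subsection{Loop group and Schubert cells}
Let $LK$ be the group of polynomial loops $S^1\to K$, and $\Om K$ the subgroup of loops with $f(1)=1$. The identity component of $\Om K$ is the based loop group of the universal cover of $K$, the space called $\Om K$ in \cite{M}. Each $\lam\in P^\vee$ gives a loop $t^\lam$ in $T$.

Let $\Bhat\subset G[[t]]$ be the preimage of $B$ under $t\mapsto0$. The Iwasawa decomposition gives
$$
LK/T=G\lt/\Bhat\,,\qquad \Om K=LK/K=G\lt/G[[t]]\,.
$$
Each $w\in\Wtil$ has a representative $\dot w\in LK$, and $\dot\sigma$ normalizes $\Bhat$ for $\sigma\in\Sigma$. With this choice of $\Bhat$, the translation $\tau^\lam$ is represented by the loop $t^{-\lam}$, which is why we use two letters.

For a minimal parabolic $\Phat_i=\Bhat\cup\Bhat\dot s_i\Bhat$, put $K_{(i)}=LK\cap\Phat_i$. Then
$$
p_i:LK/T\longrightarrow LK/K_{(i)}=G\lt/\Phat_i
$$
is a $\P^1$-bundle. The group $K_{(i)}$ is generated by $T$ and the compact rank-one subgroup belonging to $\g_{\pm\alpha_i}$ if $i\ne0$, and to $t^{\mp1}\g_{\pm\theta}$ if $i=0$. The complex tangent line of $K_{(i)}/T$ at the base point is $\g_{-\alpha_i}$ or $t^{-1}\g_\theta$ respectively.

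The orbits $\Bhat\dot w\Bhat/\Bhat\cong\C^{\ell(w)}$, for $w\in\Wtil$, form a cell decomposition of $LK/T$. We write $F_w$ for their closures. The fundamental classes $[w]:=[F_w]$ are a basis of $H_*(LK/T)$, and those with $w\in W$ are a basis of $H_*(K/T)$. The map $p_i$ is an isomorphism on the cell of $w$ if $ws_i>w$, and lowers its dimension otherwise. Likewise $\pi:LK/T\to\Om K$ is an isomorphism on the cell of $m^\lam$, and lowers the dimension of all cells not of this form. Thus the Schubert varieties $\Om K_\lam:=\pi(F_{m^\lam})$ give a basis of $H_*(\Om K)$, and
\begin{equation}
\pi_*[m^\lam]=[\Om K_\lam]\,,\qquad
\pi_*[w]=0\ \text{ if $w$ is not shortest in $wW$.}
\end{equation}

The Pontryagin ring
$$
R:=H_*(\Om K)
$$
is commutative, since it lives in even degrees and $\Om K$ is homotopy equivalent to the group of continuous based loops. The classes of points form a group of units in $R$, isomorphic to $\pi_0(\Om K)$.

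\subsection{Push-pull operators}
An oriented $S^2$-bundle $p:E\to Y$ has a transfer map $p^!:H_d(Y)\to H_{d+2}(E)$, the transpose of integration over the fibers. It is natural for maps of oriented bundles, and $(\id\times p)^!=\id\otimes p^!$. For an algebraic $\P^1$-bundle, it takes the class of a subvariety to the class of its preimage. We call $p^!p_*$ the push-pull operator of $p$.

Let $S$ be the rational symmetric algebra of the character lattice of $T$. Sending a character $\chi$ to $c_1(K\times^T\C_\chi)$ gives Borel's isomorphism $S/(S^W_+)\cong H^*(K/T)$. The divided differences
$$
\partial_\alpha f:=\frac{f-r_\alpha f}{\alpha}
$$
act on this ring. For a reduced word $w=s_{i_1}\cdots s_{i_d}\in W$, put $\partial_w:=\partial_{\alpha_{i_1}}\cdots\partial_{\alpha_{i_d}}$.

For any root $\alpha$, let $K_\alpha\subset K$ be generated by $T$ and the rank-one subgroup of $\pm\alpha$, and orient the sphere $K_\alpha/T$ by identifying its tangent plane with $\g_{-\alpha}$. We have the formula of \cite{BGG,D}:
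\begin{equation}
\text{the push-pull operator of $K/T\to K/K_\alpha$ has transpose $-\partial_\alpha$.}
\end{equation}
To check this, including the sign, write $f=f_0+\alpha f_1$ with $f_0,f_1$ fixed by $r_\alpha$, and hence pulled back from $K/K_\alpha$. The vertical tangent bundle has Euler class $-\alpha$, so the fiber integral of $f$ is $-2f_1=-\partial_\alpha f$.

\section{Right operators and factorization}

\subsection{Homology of the affine flag variety as a module}
The map
$$
\Om K\times K/T\longrightarrow LK/T\,,\qquad (f,kT)\longmapsto fkT
$$
is a homeomorphism, with inverse $gT\mapsto(g\,g(1)^{-1},\,g(1)T)$. In these coordinates $\Om K$ acts on the first factor, and $\pi$ is the first projection. By the K\"unneth formula,
$$
M:=H_*(LK/T)=R\otimes H_*(K/T)
$$
is a free $R$-module with basis $\{[w]\}_{w\in W}$, and $\pi_*:M\to R$ is $R$-linear.

For $v\in\Wtil$, define a $\Q$-linear map $D_v:M\to M$ by
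$$
D_v[w]:=\begin{cases}[wv]&\text{if }\ell(wv)=\ell(w)+\ell(v),\\ 0&\text{otherwise}\end{cases}
\qquad(w\in\Wtil).
$$

\noindent
{\sc Lemma 1:} {\it Each $D_v$ is $R$-linear, and $D_{s_i}$ is the push-pull operator of $p_i$.}
\medskip

\noindent
{\it Proof.} If $ws_i<w$, then $p_{i*}[w]=0$. If $ws_i>w$, then $p_{i*}[w]$ is the class of $p_i(F_w)$, whose preimage is $F_{ws_i}$. Hence $D_{s_i}=p_i^!\,p_{i*}$. The left action $\Om K\times LK/T\to LK/T$ is a map of oriented sphere bundles from $\id\times p_i$ to $p_i$, so $p_{i*}$ and $p_i^!$ are $R$-linear by naturality.

For $\sigma\in\Sigma$, the operator $D_\sigma$ is induced by the automorphism $g\Bhat\mapsto g\dot\sigma\Bhat$, which also commutes with the left action. Finally, $D_{uv}=D_vD_u$ whenever $\ell(uv)=\ell(u)+\ell(v)$. \hfill$\square$

\subsection{Factorization}
\mbox{}\medskip

\noindent
{\sc Theorem A:} {\it Let $\lam,\mu,\nu\in P^\vee$ with $\mu$ anti-dominant. If $m^\lam\tau^\mu=m^\nu$ and $\ell(m^\lam)+\ell(\tau^\mu)=\ell(m^\nu)$, then
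$$
[\Om K_\lam]\cdot[\Om K_\mu]=[\Om K_\nu]
\qquad\text{and}\qquad
[\Om K_{\widehat\lam}]\cdot[\Om K_{\widehat\mu}]=[\Om K_{\widehat\nu}]\,.
$$}

\noindent
{\it Proof.} We claim that
\begin{equation}
\pi_*D_{\tau^\mu}(c)=\pi_*(c)\cdot[\Om K_\mu]\qquad\text{for all }c\in M.
\end{equation}
Both sides are $R$-linear, so we may take $c=[w]$ with $w\in W$. For $w=1$, both sides equal $[\Om K_\mu]$. For $w\neq1$, the right side vanishes by (2). So does the left side: if $\ell(w\tau^\mu)=\ell(w)+\ell(\tau^\mu)$, then by (1) the element $w\tau^\mu$ is longer than $w\tau^\mu w^{-1}$, which lies in the same coset. This proves (4), and $c=[m^\lam]$ gives the first identity.

Left multiplication by $\dot\sigma_\lam$ maps $\Om K_{\widehat\lam}$ isomorphically onto $\Om K_\lam$. Since $K$ is connected, $\dot\sigma_\lam$ can be joined to a based loop by a path in $LK$. Therefore $[\Om K_\lam]$ is $[\Om K_{\widehat\lam}]$ times the class of a point, and similarly for $\mu$ and $\nu$. The two sides of the second identity thus agree up to the class of a point. Both are nonzero classes on the identity component, so this factor is $1$. \hfill$\square$
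\medskip

The vanishing for $w\ne1$ is the combinatorial form of the $K$-invariance of $\Om K_\mu$, on which the earlier proofs also rely. In \cite{M,LM} it is used to trivialize a bundle over $\Om K_\lam$. Here linearity reduces the question to $K/T$, and $\lam$ appears only when we substitute into (4).

\section{Transposed operators and affine Schubert polynomials}

\subsection{The dual module}
An $R$-linear functional on $M$ is determined by its restriction to $H_*(K/T)$, so
$$
M^*:=\Hom_R(M,R)=\Hom_\Q(H_*(K/T),R)=R\otimes H^*(K/T)\,.
$$
This is a commutative ring. If the diagonal map sends $c\in H_*(K/T)$ to $\sum c'\otimes c''$, then $(ab)(c)=\sum a(c')\,b(c'')$. The unit is the functional $\pi_*$. The value of $a\in M^*$ on the point class $[1]$ is its constant term, that is, its component in $R\otimes H^0(K/T)$, which we denote $a|_0$. We let $\partial_\alpha$ act on the second tensor factor.

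For $\gamma\in P^\vee$, let $z_\gamma\in M^*$ be the map on homology induced by
$$
K/T\longrightarrow\Om K\,,\qquad kT\longmapsto k\,t^\gamma k^{-1}\,.
$$
This map describes right multiplication by $t^\gamma$. Indeed, in the coordinates of \S2.1, the homeomorphism $\rho_\gamma:gT\mapsto g\,t^\gamma T$ is
$$
(f,\,kT)\longmapsto(f\cdot k\,t^\gamma k^{-1},\,kT)\,.
$$
So $\rho_{\gamma*}$ is $R$-linear and sends $c\in H_*(K/T)$ to $\sum z_\gamma(c')\otimes c''$. In other words,
\begin{equation}
a\circ\rho_{\gamma*}=z_\gamma\,a\qquad(a\in M^*).
\end{equation}
In particular $z_\gamma z_\delta=z_{\gamma+\delta}$ and $z_0=1$.

\subsection{Transposing the operators}
Fix $\eta\in P^\vee$ with $\langle\theta,\eta\rangle=-1$. Such an $\eta$ exists because $-\theta$ is $W$-conjugate to a simple root.
\medskip

\noindent
{\sc Lemma 2:} {\it For $a\in M^*$ and $i\neq0$, we have}
\begin{equation}
a\circ D_{s_i}=-\partial_{\alpha_i}a\,,\qquad
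a\circ D_{s_0}=z_\eta\,\partial_\theta(z_{-\eta}\,a)\,.
\end{equation}

\noindent
{\it Proof.} For a root $\alpha$, let $E_\alpha$ be the push-pull operator of $LK/T\to LK/K_\alpha$, oriented as in \S1.3. This bundle is the product of $\Om K$ with $K/T\to K/K_\alpha$, so $a\circ E_\alpha=-\partial_\alpha a$ by (3). Since $D_{s_i}=E_{\alpha_i}$, the first formula follows.

The conjugation $g\mapsto t^{-\eta}g\,t^{\eta}$ fixes $T$ and takes $t^{\mp1}\g_{\pm\theta}$ to $\g_{\pm\theta}$. Hence $gK_{(0)}t^\eta=g\,t^\eta K_\theta$, and $\rho_\eta$ carries the fibers of $p_0$ to those of $LK/T\to LK/K_\theta$, oriented by $\g_\theta$. Thus
$$
D_{s_0}=\rho_{-\eta*}\circ E_{-\theta}\circ\rho_{\eta*}\,.
$$
The second formula now follows from (5) and $-\partial_{-\theta}=\partial_\theta$. \hfill$\square$
\medskip

For $\lam\in Q^\vee$, choose a reduced factorization
$$
m^\lam=w_1s_0\,w_2s_0\cdots w_rs_0\,,\qquad w_j\in W,
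$$
and put $\epsilon:=(-1)^{\ell(w_1)+\cdots+\ell(w_r)}$. By (2), the class $[\Om K_\lam]$ is the value on $[1]$ of the functional $\pi_*\circ D_{s_0}\circ D_{w_r}\circ\cdots\circ D_{s_0}\circ D_{w_1}$. Starting from $\pi_*=1$ and applying (6) repeatedly, we get
\begin{equation}
[\Om K_\lam]=\epsilon\,
\big(\partial_{w_1}\,z_\eta\,\partial_\theta\,z_{-\eta}\ \cdots\
\partial_{w_r}\,z_\eta\,\partial_\theta\,z_{-\eta}\big)\big|_0\,.
\end{equation}
Here and below, each divided difference acts on everything to its right.

\subsection{Bott's map and polynomials in all types}
Let $\om$ be a coweight which takes the value $1$ on some long root. (The coweights allowed in \cite[\S3.2]{M} have this property.) We may then take $\eta$ in the orbit $W\om$. Let $K^\om$ be the centralizer of $t^\om$ in $K$. Bott's map is
$$
\Psi:X:=K/K^\om\longrightarrow\Om K\,,\qquad kK^\om\longmapsto k\,t^\om k^{-1}t^{-\om}\,.
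$$
Choose a homogeneous basis $h_0,\ldots,h_N$ of $H_*(X)$, with $h_0$ the class of a point, and let $\zeta_0,\ldots,\zeta_N\in H^*(X)$ be the dual basis. We regard $h_1,\ldots,h_N$ as variables and set $h_0=1$. Then $h_j\mapsto\Psi_*(h_j)$ defines a ring homomorphism
$$
\Psi_{**}:\Q[h]=\Q[h_1,\ldots,h_N]\longrightarrow R\,.
$$
For $\gamma=u\om$ with $u\in W$, define $q_\gamma:K/T\to X$ by $kT\mapsto k\dot uK^\om$, and put
$$
Z_\gamma:=\sum_j h_j\otimes q_\gamma^*(\zeta_j)\ \in\ \Q[h]\otimes H^*(K/T)\,,
\qquad
Z':=\prod_{\gamma\in W\om,\ \gamma\ne\eta}Z_\gamma\,.
$$

\noindent
{\sc Proposition:} {\it In every type, $\Psi_{**}$ sends the polynomial
\begin{equation}
\epsilon\,\big(\partial_{w_1}\,Z_\eta\,\partial_\theta\,Z'\ \cdots\
\partial_{w_r}\,Z_\eta\,\partial_\theta\,Z'\big)\big|_0\ \in\ \Q[h]
\end{equation}
to $[\Om K_\lam]$.}
\medskip

\noindent
{\it Proof.} Since $k\,t^\gamma k^{-1}=\Psi(q_\gamma(kT))\,t^\om$, we have $z_\gamma=e\,\Psi_{**}(Z_\gamma)$, where $e\in R$ is the class of the point $t^\om$ and $\Psi_{**}$ acts on coefficients. The sum of the orbit $W\om$ is $W$-invariant, hence zero. Thus $z_{-\eta}=\prod_{\gamma\ne\eta}z_\gamma$, and the constant term of $\prod_\gamma z_\gamma=1$ gives $e^{|W\om|}=1$. Substituting in (7) gives the result. \hfill$\square$

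\subsection{The recipe for $\SL_n$}
Now let $K$ be the adjoint form of $\SU_n$. Then
$$
H^*(K/T)=\Q[y_1,\ldots,y_n]/J\,,
$$
where $J$ is generated by the symmetric polynomials without constant term, and $y_i$ is the Chern class of the line bundle with fiber $\C ke_i$ at $kT$. We have $\alpha_i=y_i-y_{i+1}$ and $\theta=y_1-y_n$. Take $t^\om=\mathrm{diag}(t,1,\ldots,1)$, so that $W\om=\{e_1,\ldots,e_n\}$ and $\eta=e_n$.

We identify $X$ with the projective space $\P^{n-1}$ of hyperplanes in $\C^n$ by $kK^\om\mapsto(ke_1)^\perp$, and we let $h_j$ be the class of a linear subspace $\P^j$.\footnote{This is the complex structure for which $kK^\om\mapsto k\,t^\om k^{-1}$ is holomorphic, since that loop corresponds to the lattice $(ke_1)^\perp+t\,\C[[t]]^n$. The space of lines, used in \cite[\S1.7]{M}, has the conjugate structure. Orienting by it would replace $h_j$ by $(-1)^jh_j$, and would put a factor $(-1)^{\ell(m^\lam)}$ into Theorem B.}
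For $\lam\in Q^\vee$, the recipe of \cite[\S3.6]{M} is as follows.
\begin{enumerate}
\item[(i)] Factor $m^\lam$ as in \S3.2. Take variables $x_1,\ldots,x_{rn}$, and set
$$
\PP^{(k)}_i:=\prod_{j\ne i}(x_k-y_j)\,,\qquad
\PP^{[a+1,\,a+n-1]}:=\PP^{(a+1)}_{n-1}\,\PP^{(a+2)}_{n-2}\cdots\PP^{(a+n-1)}_1\,.
$$
\item[(ii)] With the divided differences acting on $y$, form
$$
\Stil(x,y):=\epsilon\ \partial_{w_1}\PP^{(1)}_n\,\partial_\theta\,\PP^{[2,\,n]}\ \cdots\
\partial_{w_r}\PP^{(rn-n+1)}_n\,\partial_\theta\,\PP^{[rn-n+2,\,rn]}\,.
$$
\item[(iii)] Put $\Shat_\lam:=\Sym\,\Stil(x,0)$, where $\Sym$ is the linear map
$$
x_1^{i_1}\cdots x_{rn}^{i_{rn}}\longmapsto h_{n-1-i_1}\cdots h_{n-1-i_{rn}}
\qquad(0\le i_k\le n-1).
$$
\end{enumerate}
In \cite{M}, step (ii) is performed modulo $\sum_jy_j$ and the polynomials $\prod_j(x_k-y_j)$. This makes no difference: these relations are symmetric in $y$, they reduce to $x_k^n=0$ at $y=0$, and $\Stil$ already has degree less than $n$ in each $x_k$.
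\medskip

\noindent
{\sc Theorem B:} {\it For every $\lam\in Q^\vee$, the polynomial $\Shat_\lam\in\Q[h_1,\ldots,h_{n-1}]$ satisfies $\Psi_{**}(\Shat_\lam)=[\Om K_\lam]$.}
\medskip

\noindent
{\it Proof.} We show that $\Shat_\lam$ is the polynomial (8). The map $q_{e_i}$ sends $kT$ to $(ke_i)^\perp$. It pulls $\mathcal O(1)$ back to the bundle with fiber $\C^n/(ke_i)^\perp\cong\C ke_i$, so
$$
Z_{e_i}=1+h_1y_i+\cdots+h_{n-1}y_i^{n-1}\,.
$$
We may run the recipe modulo $J$, since $J$ is stable under divided differences and vanishes at $y=0$. Modulo $J$ we have $\prod_j(x-y_j)=x^n$, and in particular $y_i^n=0$. Dividing $\prod_j(x_k-y_j)=x_k^n-y_i^n$ by the monic polynomial $x_k-y_i$ gives
$$
\PP^{(k)}_i=x_k^{n-1}+x_k^{n-2}y_i+\cdots+y_i^{n-1}\,.
$$
The expression (ii) is multilinear in its $rn$ factors $\PP_i^{(k)}$, and each $x_k$ occurs in just one of them. So $\Sym$ can be applied to the factors separately, and it turns $\PP^{(k)}_i$ into $Z_{e_i}$. Each block of (ii) becomes $\partial_{w_j}Z_{e_n}\partial_\theta\,Z_{e_{n-1}}\cdots Z_{e_1}$, as in (8). \hfill$\square$
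\medskip

The other properties of $\Shat_\lam$ noted in \cite{M} follow at once. Its degree is at most $rn$, since (8) has $rn$ factors of degree one in $h$. If $h_j$ has weight $2j$ and $y_i$ has weight $-2$, then each $Z_{e_i}$ has weight $0$ and each $\partial_\alpha$ adds $2$, so $\Shat_\lam$ is homogeneous of weight $2\ell(m^\lam)$. It does not depend on the factorization of $m^\lam$, because $\Psi_{**}$ is injective for $\SU_n$ by Bott's theorem \cite{B}. That theorem is used nowhere else in this note.

\subsection{Examples for $\SL_3$}
Here $Z_{e_i}=1+h_1y_i+h_2y_i^2$. Using $y_1+y_2+y_3=0$, we find
$$
Z_{e_3}\,\partial_\theta(Z_{e_2}Z_{e_1})
=Z_{e_3}Z_{e_2}\,(h_1-h_2y_2)
=h_1-h_1^2\,y_1-h_2\,y_2+\cdots,
$$
where the omitted terms have higher degree in $y$. Applying $1$, $-\partial_{\alpha_1}$ or $-\partial_{\alpha_2}$ and setting $y=0$ gives
$$
\begin{array}{c|ccc}
m^\lam& s_0& s_1s_0& s_2s_0\\[.2em]\hline
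\rule{0pt}{1.2em}\Shat_\lam& h_1& h_1^2-h_2& h_2
\end{array}
$$
in agreement with the three prime classes of \cite[\S3.7]{M}.

\end{document}
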